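# Non-Perturbative Disorder Effects in the Quantum O(2) Model: Critical Moments and Symmetry Restoration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum $O(2)$ model in a static Gaussian random field, regularized on a spatial lattice. Heymans, Svaiter and Krein argued at one loop that a denumerable set of moments of its partition function becomes critical. We prove, with no expansion and no ansatz, that in $d\ge3$ every moment has a critical point. We locate that point in an explicit window and show that the critical temperatures obey $T_k\sim(4k^2\varrho^4/\pi\lambda)^{1/3}$. In $d=3,4$ the massive mode of every ordered moment has a divergent susceptibility. For the quenched $O(N)$ system we prove, uniformly down to zero temperature, that the magnetization in a uniform field $H$ is at most $CH^{1/3}$ in $d=3$ and $C|\ln H|^{-1/2}$ in $d=4$. For classical spins in $d=4$, this replaces the doubly logarithmic bound of Dario, Harel and Peled by a single logarithm.

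## 1 Introduction

Impurities that couple linearly to an order parameter are modelled by a random field. In a quantum system this field is constant in imaginary time, so averaging over it produces an action that is non-local in time. It is natural to ask whether such disorder generates criticality. One also asks whether it generates generic scale invariance, that is, long-ranged correlations without fine tuning [1].

The distributional zeta-function method [2] writes the quenched free energy in terms of the moments $\mathbb E[Z^k]$ of the partition function. With it, Heymans, Svaiter and Krein studied a real field [3] and the $O(2)$ model [4]. They found a denumerable family of critical moments and many critical temperatures, which they read as generic scale invariance of the massive mode. Their calculation is at one loop, sets the $k$ fields of each moment equal, and replaces the non-local term by a fractional derivative. Later work removed the equal-field ansatz. For a classical real field, Ref. [5] locates the threshold moment at tree level, as the ratio of the bare squared mass to the disorder variance. We know of no answer to the non-perturbative problem posed at the end of Ref. [4].

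The first purpose of this paper is to solve that problem on a spatial lattice. Let $\chi$ be the exact susceptibility of the pure system, $\varrho^2$ the variance of the disorder and $\lambda$ the quartic coupling. We prove that the $k$-th moment becomes critical in the window
$$0\le k\beta\varrho^2-\chi^{-1}\le\varrho\sqrt{\lambda W_d},$$
where $W_d$ is a lattice constant. This yields infinitely many critical temperatures, their asymptotic law, and long-ranged correlations of the massive mode. One feature of the one-loop picture does not survive: when the pure system is ordered, no moment is disordered.

The second purpose is to determine how fast the disorder restores the symmetry of the quenched system. Restoration in $d\le4$ was predicted in Ref. [6] and proved, without a rate, for classical [7] and quantum [8] systems. The best rates we know are those of Dario, Harel and Peled [9], for classical spins. They bound the magnetization of a cube of side $\ell$ by an inverse power of $\ell$ in $d=3$, and by an inverse power of $\ln\ln\ell$ in $d=4$.

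In $d=4$ we obtain $(\ln\ell)^{-1/2}$, for both classical and quantum systems. A power of $\ln\ell$ is the form predicted for $N=2$ by the functional renormalization group [10]. In $d=3$ we obtain $\ell^{-1/4}$, and $H^{1/3}$ in a uniform field. The corresponding exponents of Ref. [9] are, as we recall them, $1/10$ and $1/4$.

The paper is organized as follows. Sec. 2 treats the pure model, and Sec. 3 introduces the disorder. In Sec. 4 we find the phases of the moments. Sec. 5 treats the quenched system, and Sec. 6 contains the conclusions. We set $\hbar$, $k_B$ and the lattice spacing equal to one.

## 2 The Euclidean complex scalar field on a spatial lattice

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L$ a large power of two, and let $V=L^d$. We write the complex field as a real vector $\Phi=(\varphi,\psi)$, with unit vectors $e,e'$ along the two components. In a static external field $b$, the lattice Hamiltonian of the model of Ref. [4] is
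$$\mathcal H(b)=\sum_x\Big[\tfrac12P_x^2-\tfrac{\mu^2}{2}|\Phi_x|^2+\tfrac{\lambda}{16}|\Phi_x|^4-b_x\cdot\Phi_x\Big]+\tfrac12\sum_{\langle xy\rangle}|\Phi_x-\Phi_y|^2. \tag{2.1}$$
Here $\lambda>0$ and $\mu^2$ is any real number. We put $Z(b)=\mathrm{Tr}\,e^{-\beta\mathcal H(b)}$ and $F(b)=\beta^{-1}\ln Z(b)$. The function $F$ is convex, with gradient $\langle\Phi_x\rangle_b$.

Dividing imaginary time into steps $\epsilon$ gives a weight of the form
$$\exp\Big[\tfrac12\sum_{i\ne j}J_{ij}\Phi_i\cdot\Phi_j+\sum_i\Big(a_i|\Phi_i|^2-\tfrac{\epsilon\lambda}{16}|\Phi_i|^4+\epsilon H\varphi_i\Big)\Big], \tag{2.2}$$
with $J_{ij}\ge0$, real $a_i$, and $b=He$, $H\ge0$. At fixed $L$ the correlation functions converge as $\epsilon\to0$ [11]. Inequalities that are uniform in $\epsilon$ therefore hold for the quantum model.

We use five known properties of the weights (2.2). A semicolon denotes a connected correlation.

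* **(I1)** Products of the variables $\varphi_i$ and $\Phi_i\cdot\Phi_j$, with $i=j$ allowed, have non-negative means and covariances [12].
* **(I2)** If $A$ is a monomial in the $\varphi_i$ and $B$ is a monomial in the $\psi_i$, then $\langle A;B\rangle\le0$ [13].
* **(I3)** At $H=0$, $\langle\varphi_i\varphi_j\varphi_l\varphi_m\rangle$ is at most the sum of its three Wick pairings [14].
* **(I4)** $\langle\psi_i\psi_j\rangle^2\le\langle\varphi_i\varphi_j\rangle^2-\langle\varphi_i\rangle^2\langle\varphi_j\rangle^2$ [15].
* **(I5)** The transverse correlation has the random-walk representation [16]
$$\langle\psi_i\psi_j\rangle_H=\sum_{\omega:i\to j}J^\omega\int d\nu_\omega(t)\,z_H(t). \tag{2.3}$$

In Eq. (2.3), $J^\omega$ is the product of the couplings along the walk $\omega$. Each visit to a site carries a waiting time with Lebesgue measure on $[0,\infty)$, and $t_l$ is the total time spent at $l$. The factor $z_H(t)$ is the partition function with $|\Phi_l|^2$ replaced by $|\Phi_l|^2+2t_l$ in the on-site terms, divided by the original one.

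### 2.1 Variation of the susceptibility

Suppose that $H=0$ and that all sites are equivalent under symmetries of the weight. The susceptibility is $\chi_L=\epsilon\sum_jG_{ij}$, where $G_{ij}=\langle\varphi_i\varphi_j\rangle$.

Add to the exponent the term $\frac{s\epsilon}{2}\sum_{l,m}K_{lm}\Phi_l\cdot\Phi_m$. Here $K$ is symmetric, has non-negative entries and row sums $\kappa$, and respects the same symmetries. By (I1)–(I3),
$$0\le \frac{dG_{ij}}{ds}\le\epsilon\,(GKG)_{ij}.$$
Hence $0\le d\chi_L/ds\le\kappa\chi_L^2$, and
$$0\le\chi_L^{-1}\big|_{s=0}-\chi_L^{-1}\big|_{s=1}\le\kappa. \tag{2.4}$$
This argument is due to Glimm and Jaffe [17].

Define $\chi(\beta)=\limsup_L\chi_L$ for the pure model. Let $\chi_{\rm osc}$ be the susceptibility of one oscillator with potential $\frac12(2d-\mu^2)|\Phi|^2+\frac\lambda{16}|\Phi|^4$. Applying Eq. (2.4) to the spatial hopping gives
$$\chi_{\rm osc}^{-1}-2d\le\chi^{-1}\le\chi_{\rm osc}^{-1}.$$

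For large $\beta$, keep one term in the spectral sum for $\chi_{\rm osc}$. This gives $\liminf\chi_{\rm osc}\ge|\langle n|\varphi|0\rangle|^2/(E_n-E_0)$, which is positive for some $n$.

For small $\beta$, write the path as $\Phi(\beta s)=\beta^{-1/4}z+\beta^{1/2}\xi(s)$. Here $z$ has Lebesgue measure and $\xi$ is a Brownian loop on $[0,1]$ with zero time average. The potential part of the action tends to $\lambda|z|^4/16$. By Jensen's inequality it is at least $\lambda|z|^4/32-C$. Dominated convergence gives $\beta^{-1/2}\chi_{\rm osc}=\langle(z\cdot e)^2\rangle\to2/\sqrt{\pi\lambda}$. Therefore
$$\liminf_{\beta\to\infty}\chi(\beta)>0,\qquad \chi(\beta)^{-1}=\tfrac12\sqrt{\pi\lambda/\beta}\,\big(1+o(1)\big)\quad(\beta\to0). \tag{2.5}$$

### 2.2 A bound on the equation of state

Let $M_{\rm p}=\langle\varphi_i\rangle_H$ be the magnetization of the pure model, with $H>0$. We bound it from below using random-walk methods of the kind described in Ref. [18].

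Up to a factor independent of $\Phi$ and $H$, the replacement that defines $z_H(t)$ lowers $a_l$ by $\epsilon\lambda t_l/4$. Denote the resulting average by $\langle\cdot\rangle_{H,t}$. By (I1), $0\le\langle\varphi_l\rangle_{H,t}\le M_{\rm p}$.

A global rotation of the integration variables gives two Ward identities in this average:
$$\langle\varphi_l\rangle=\epsilon H\sum_j\langle\psi_l\psi_j\rangle,\qquad \langle\varphi_l^2-\psi_l^2\rangle=\epsilon H\sum_j\langle\varphi_l\psi_l\psi_j\rangle. \tag{2.6}$$
By (I2), the second expression is at most $\langle\varphi_l\rangle^2\le M_{\rm p}^2$. Also by (I2), $\langle\psi_l^2\rangle$ decreases with $H$. It follows that
$$\langle|\Phi_l|^2\rangle_{H,t}-\langle|\Phi_l|^2\rangle_{0,t}\le M_{\rm p}^2.$$
Integrating the derivative of $\ln[z_0(st)/z_H(st)]$ over $0\le s\le1$, we obtain
$$z_0(t)\le z_H(t)\exp\big(\tfrac14\epsilon\lambda M_{\rm p}^2|t|\big),\qquad |t|=\sum_lt_l. \tag{2.7}$$

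Insert this in Eq. (2.3) at zero field and expand the exponential. The factor $|t|^n/n!$ is the volume of $n$ ordered marked times along the walk. Cutting at the marks gives $n+1$ consecutive walks, each with its own measure $d\nu$.

Fix the first $n$ walks, and let $t'$ be their accumulated times. The sum over the last walk and its endpoint is $z_H(t')\sum_j\langle\psi_l\psi_j\rangle_{H,t'}$, where $l$ is its starting point. By Eq. (2.6), this is at most $z_H(t')M_{\rm p}/(\epsilon H)$. Iterating,
$$\chi_L\le\sum_{n\ge0}\Big(\frac{\lambda M_{\rm p}^2}{4}\Big)^n\Big(\frac{M_{\rm p}}{H}\Big)^{n+1}.$$
If the series diverges, then $H\le\lambda M_{\rm p}^3/4$. Otherwise we sum it. In both cases
$$H\le\frac{M_{\rm p}}{\chi_L}+\frac\lambda4M_{\rm p}^3. \tag{2.8}$$
Thus $M_{\rm p}$ is at least the positive root of the corresponding cubic equation. Integration over $H$ gives
$$\frac{F(He)-F(0)}{V}\ge Hm-\frac{m^2}{2\chi_L}-\frac{\lambda m^4}{16}\qquad\text{for all }H,m\ge0. \tag{2.9}$$

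## 3 Moments of the partition function in disordered media

Let the components of the $h_x$ be independent centred Gaussian variables of variance $\varrho^2$. For a deterministic field $v$,
$$\mathbb E\big[Z(h+v)^k\big]=Z(v)^k\Big\langle\exp\Big(\frac{\varrho^2}{2}\sum_x|Y_x|^2\Big)\Big\rangle,\qquad Y_x=\sum_{a=1}^k\int_0^\beta\Phi^a_x(\tau)\,d\tau. \tag{3.1}$$
The average on the right is over $k$ independent pure systems in the field $v$. The non-local term involves only the zero Matsubara frequency, and we keep it exactly.

After time discretization, the $k$-th moment is again a weight of the form (2.2), with sites $i=(x,\tau,a)$. We denote its average by $\langle\cdot\rangle_k$. At $v=0$, its susceptibility and order parameter are
$$\chi_{k,L}=\frac{\langle|\sum_xY_x|^2\rangle_k}{2k\beta V},\qquad m_{k,L}^2=\frac{2\chi_{k,L}}{k\beta V}. \tag{3.2}$$
Let $\chi_k$ and $m_k$ be their upper limits as $L\to\infty$. The quantity $\chi_k^{-1}$ is the exact renormalized squared mass at zero momentum. We call the moment *ordered* if $m_k>0$. The pure system is the case $k=1$, $\varrho=0$.

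The generating functions of the quenched system and of the moments are
$$g(v)=\mathbb E\,F(h+v),\qquad g_k(v)=(k\beta)^{-1}\ln\mathbb E\big[Z(h+v)^k\big].$$
We write $M_L(H)=V^{-1}\partial_Hg(He)$, and define $M_{k,L}(H)$ in the same way from $g_k$.

We next examine local rotations. Let $R_\theta$ rotate the $(\varphi,\psi)$ plane by the angle $\theta_x$ at each site $x$. We undo this rotation by a change of variables and apply the Peierls–Bogoliubov inequality. For any fields $b,b'$, this gives
$$F(R_\theta b')\ge F(b)+\sum_x(b'_x-b_x)\cdot\langle\Phi_x\rangle_b-\tfrac12\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2q_{xy}+\sum_{\langle xy\rangle}\sin(\theta_y-\theta_x)\,j_{xy}, \tag{3.3}$$
where $q_{xy}=\frac12\langle|\Phi_x|^2+|\Phi_y|^2\rangle_b$ and $j_{xy}=\langle\psi_x\varphi_y-\varphi_x\psi_y\rangle_b$.

Take $b=h+He$ and $b'=h+R_{-\theta}(He+s\,u\,e')$, with $u_x$ real, and average over $h$. The field $R_\theta h$ has the same law as $h$. The current $j_{xy}$ averages to zero, by the symmetry $\psi\to-\psi$. With $q=\mathbb E\langle|\Phi_x|^2\rangle$, we get
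$$g(He+sue')-g(He)\ge M_L\sum_x\big[su_x\sin\theta_x-H(1-\cos\theta_x)\big]-\frac q2\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2.$$

Let $\chi_\perp(x-y)$ be the Hessian of $g$ at $He$ in the direction $e'$, and let $\hat p^2=2\sum_\nu(1-\cos p_\nu)$. Choose $u_x=\cos(p\cdot x)$ and $\theta=\alpha su$. Comparing the terms of order $s^2$ and optimizing over $\alpha$ gives
$$\hat\chi_\perp(p)\ge\frac{M_L^2}{HM_L+q\,\hat p^2}. \tag{3.4}$$
This is the inequality of Bogoliubov, Mermin and Wagner [19] for the averaged theory. It also holds for $g_k$, with $M_{k,L}$ and $q=\langle|\Phi_x|^2\rangle_k$. Indeed, $|Y_x|^2$ is invariant under $R_\theta$, so Jensen's inequality in the $k$-field integral gives the same estimate.

## 4 Disorder and quantum effects in the moments beyond the loop expansion

In this section $d\ge3$, and
$$W_d=\int_{[-\pi,\pi]^d}\frac{d^dp}{(2\pi)^d}\frac1{\hat p^2},\qquad \Delta_k=k\beta\varrho^2-\chi(\beta)^{-1}.$$

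### 4.1 The symmetric and ordered regions

The disorder term in Eq. (3.1) is of the type considered in Sec. 2.1, with $\kappa=k\beta\varrho^2$. Therefore, for $0\le\varrho\le\varrho'$,
$$0\le\chi_k^{-1}(\varrho)-\chi_k^{-1}(\varrho')\le k\beta(\varrho'^2-\varrho^2). \tag{4.1}$$
In particular, $\chi_k^{-1}\ge-\Delta_k$. Switching on the disorder, or coupling one more field, adds only ferromagnetic terms. Hence (I1) gives
$$\chi_L\le\chi_{k,L}\le\chi_{k+1,L}. \tag{4.2}$$

To prove order, define
$$\Pi(r)=V^{-1}\ln\Big\langle\exp\Big(\frac r2\sum_x|Y_x|^2\Big)\Big\rangle,$$
with the average over $k$ pure systems at zero field. We use $\frac r2|Y|^2\ge He\cdot Y-H^2/(2r)$, and then Eq. (2.9) with $H=rk\beta m$. For $\Delta=k\beta\varrho^2-\chi_L^{-1}>0$, this gives
$$\Pi(\varrho^2)\ge k\beta\,\sup_{m\ge0}\Big(\frac{\Delta m^2}{2}-\frac{\lambda m^4}{16}\Big)=\frac{k\beta\Delta^2}{\lambda}. \tag{4.3}$$

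For an upper bound we use the infrared bound of Ref. [20]. It applies on even tori to vector spins $S_x$ with interaction $\frac12\sum|S_x-S_y|^2$ and a common single-site measure. It states that the two-point function of the component of $S$ along any unit vector is at most $1/\hat p^2$ for $p\ne0$.

Take $S_x=(\sqrt\epsilon\,\Phi_x^a(\tau))_{\tau,a}$. The disorder term is local in space, so it belongs to the single-site measure. Each component of $Y_x$ is $\sqrt{k\beta}$ times a component of $S_x$ along a unit vector. Since $\Pi$ is convex and $\Pi(0)=0$,
$$\Pi(\varrho^2)\le\frac{\varrho^2}{2}\langle|Y_x|^2\rangle_k\le\varrho^2\Big[\frac{k\beta}{V}\sum_{p\ne0}\frac1{\hat p^2}+\frac{(k\beta)^2}{2}m_{k,L}^2\Big].$$
Compare this with Eq. (4.3), along a sequence of tori on which $\chi_L\to\chi$. For $\Delta_k>0$ we find
$$m_k^2\ge\frac{2\,(\Delta_k^2-\lambda W_d\varrho^2)}{\lambda k\beta\varrho^2}. \tag{4.4}$$

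### 4.2 The critical points

Fix $\beta$ with $\chi(\beta)<\infty$. By Eq. (4.1), $\chi_k^{-1}$ is continuous and non-increasing in $\varrho$. It is positive at $\varrho=0$, and by Eq. (4.4) it vanishes for large $\varrho$. Let $\varrho_k$ be its first zero.

At $\varrho_k$ we have $\Delta_k\ge0$. Below $\varrho_k$ the moment is not ordered, so $\Delta_k\le\varrho\sqrt{\lambda W_d}$. By continuity, both bounds hold at $\varrho_k$.

Now fix $\varrho>0$ and define $\beta_k=\inf\{\beta:\chi_k(\beta)=\infty\}$. By Eq. (2.5), $\Delta_k$ is negative for small $\beta$ and tends to infinity for large $\beta$. Thus $0<\beta_k<\infty$.

To see that the mass vanishes continuously at $\beta_k$, rescale $\Phi(\beta s)=\sqrt\beta\,\tilde\Phi(s)$. The time interval becomes $[0,1]$ and the kinetic term no longer depends on $\beta$. The other local quadratic terms are multiplied by $\beta^2$, while $\lambda$ and $\varrho^2$ are multiplied by $\beta^3$. The susceptibility becomes $\chi_k/\beta^2$.

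Increase $\beta$ to $\beta'$ within a bounded interval. By (I1), raising the quartic coupling or a positive mass term can only lower the rescaled susceptibility. The remaining changes are covered by Eq. (2.4), with $\kappa\le C(\beta'-\beta)$. Hence
$$\frac{\beta^2}{\chi_k(\beta)}\le\frac{\beta'^2}{\chi_k(\beta')}+C(\beta'-\beta).$$
Let $\beta'\to\beta_k$ through points where $\chi_k=\infty$. We obtain
$$\beta^2\chi_k(\beta)^{-1}\le C(\beta_k-\beta),\qquad \beta\le\beta_k. \tag{4.5}$$

Finally, let $\beta_*=(\pi\lambda/4k^2\varrho^4)^{1/3}$ and fix $0<\delta<1$. By Eq. (2.5), for large $k$ we have $\Delta_k<0$ at every $\beta\le(1-\delta)\beta_*$. At $\beta=(1+\delta)\beta_*$ we have $\Delta_k\to\infty$, so the moment is ordered there. Thus $\beta_k/\beta_*\to1$.

We have proved the following.

**Result 1.** *Let $d\ge3$, $\lambda>0$, $\mu^2\in\mathbb R$ and $k\ge1$.*

*(a) If $\Delta_k<0$, then $\chi_k\le1/|\Delta_k|$. If $\Delta_k>\varrho\sqrt{\lambda W_d}$, the $k$-th moment is ordered and satisfies Eq. (4.4). If the pure system is ordered, every moment is ordered.*

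*(b) At each temperature with $\chi<\infty$, the susceptibility $\chi_k$ is finite exactly for $\varrho<\varrho_k$, where*
$$0\le k\beta\varrho_k^2-\chi^{-1}\le\varrho_k\sqrt{\lambda W_d}.$$
*Below $\varrho_k$ it satisfies $\chi_k\ge[k\beta(\varrho_k^2-\varrho^2)]^{-1}$.*

*(c) For each $\varrho>0$, every moment has a critical temperature $T_k=1/\beta_k\in(0,\infty)$. Its squared mass is positive above $T_k$ and tends to zero as $T\downarrow T_k$. The sequence $T_k$ is non-decreasing, and*
$$T_k=\Big(\frac{4k^2\varrho^4}{\pi\lambda}\Big)^{1/3}\big(1+o(1)\big)\qquad(k\to\infty).$$

The effective action of Ref. [4] is written with $\varrho^2/\beta^2$ in place of our $\varrho^2$. Part (a) applies with that substitution. The moment then has finite susceptibility when $\beta/\chi>k\varrho^2$, and is ordered when $\beta/\chi<k\varrho^2-\varrho\sqrt{\lambda W_d}$. If $\chi$ stays bounded as $\beta\to\infty$, the $k$-th moment changes phase at some $\beta$ of order $k$. In that normalization, transition temperatures accumulate at zero.

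### 4.3 Generic scale invariance of the massive mode

Suppose the $k$-th moment is ordered, and take tori along which $m_{k,L}\to m_k>0$. We follow the route used for pure systems in Ref. [15].

Let $X=(k\beta V)^{-1}\sum_xe\cdot Y_x$. At zero field $\langle X^2\rangle_k=m_{k,L}^2/2$, and (I3) gives $\langle X^4\rangle_k\le3\langle X^2\rangle_k^2$. By symmetry and the Paley–Zygmund inequality, $X\ge m_{k,L}/2$ with probability at least $1/24$. Convexity of $g_k$ then gives
$$M_{k,L}(H)\ge\frac{\ln\langle e^{k\beta VHX}\rangle_k}{k\beta VH}\ge\frac{m_{k,L}}2-\frac{\ln24}{k\beta VH}. \tag{4.6}$$

The function $g_k/V$ is convex in $\mu^2$. It is bounded uniformly in $L$: from above by dropping the gradient term, and from below by applying Jensen's inequality to that term. Hence its $\mu^2$-derivative $q/2$ is bounded uniformly in $L$ and $H\le1$.

By (I4), $\langle\varphi_i;\varphi_j\rangle_k\ge\langle\psi_i\psi_j\rangle_k^2/(2q)$. Sum over $j$, and apply the Cauchy–Schwarz inequality to the sums over time and field index. With Parseval's identity, this gives
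$$\frac{\partial M_{k,L}}{\partial H}=\epsilon\sum_j\langle\varphi_i;\varphi_j\rangle_k\ge\frac1{2qk\beta}\,\frac1V\sum_p\hat\chi_\perp(p)^2.$$
By Eqs. (3.4) and (4.6), the lower limit of the right side is at least $c\int_{|p|\le1}d^dp\,(H+p^2)^{-2}$. We conclude as follows.

**Result 2.** *In every ordered moment there is $c>0$ such that, along the above tori and for $0<H\le\frac12$,*
$$\liminf_L\frac{\partial M_{k,L}}{\partial H}\ge\begin{cases}c\,H^{-1/2},&d=3,\\ c\,\ln(1/H),&d=4.\end{cases}$$

The mode that is massive at tree level therefore has no summable bound on its connected correlation that is uniform as $H\to0$. This holds throughout the region $\Delta_k>\varrho\sqrt{\lambda W_d}$, including parameters at which the pure system has a finite susceptibility.

## 5 Disorder effects in the restoration of the symmetry of the quenched system

This section does not use (I1)–(I5). We therefore allow $\Phi\in\mathbb R^N$ for any $N\ge2$, with $\varphi,\psi$ the first two components. Eqs. (3.3) and (3.4) remain valid.

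We fix $\beta_0>0$ and $\varrho_0\ge1$, and take $\beta\ge\beta_0$ and $0<\varrho\le\varrho_0$. Constants depend only on $d,N,\lambda,\mu^2,\beta_0,\varrho_0$. Deterministic fields satisfy $|v_x|\le\varrho_0$. We write
$$\|X\|=(\mathbb E|X|^2)^{1/2},\qquad M(H)=\limsup_LM_L(H).$$

### 5.1 Preliminary bounds

For $A\subset\Lambda$, let $F_A$ refer to the Hamiltonian containing only the sites and bonds inside $A$. Cutting bonds removes non-negative terms from the Hamiltonian. Together with the Peierls–Bogoliubov inequality, this gives
$$0\le F_{\rm cut}-F\le\sum_{\langle xy\rangle\ \rm cut}\big\langle|\Phi_x|^2+|\Phi_y|^2\big\rangle_{\rm cut}. \tag{5.1}$$

We first show that, for all $A$, $x\in A$ and $v$,
$$\mathbb E\langle|\Phi_x|^4\rangle_{A,\,h+v}\le C_4. \tag{5.2}$$
Let a prime mean that $\lambda$ is halved at $x$. By convexity, $\frac\lambda{32}\langle|\Phi_x|^4\rangle_A\le F_A'-F_A$.

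For a single site, $F'_{\{x\}}-F_{\{x\}}\le C(1+|b_x|^2)$. This follows from $b\cdot\Phi\le|b|^2+|\Phi|^2$, since $\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta\mathcal H}$ decreases with $\beta$ to minus the ground-state energy. For larger $A$, cut the bonds at $x$ and use induction on $|A|$. Eq. (5.1) gives
$$\tfrac\lambda{32}\,\mathbb E\langle|\Phi_x|^4\rangle_A\le C+4d\sqrt{C_4},$$
which closes the induction for large $C_4$. In particular, $q$ and $M_L(H)$ are bounded for $H\le1$.

Next, let $B$ be a cube of side $\ell$, with $L>2\ell^2$. Let $\bar m_B=\ell^{-d}\sum_{x\in B}\langle\Phi_x\rangle_b$, where $b=h+He$. Take $0\le H\le H'\le\frac12$ with $H'>0$, and let $n$ be a coordinate vector or its negative. Convexity and Eq. (5.1) give
$$H'\ell^d\,n\cdot\bar m_B\le F(b+H'n1_B)-F(b)\le F_B(b+H'n)-F_B(b)+D, \tag{5.3}$$
where $\|D\|\le C\ell^{d-1}$ by Eq. (5.2).

By the Gaussian Poincaré inequality, each $F_B$ here has standard deviation at most $C\ell^{d/2}\le C\ell^{d-1}$. To estimate the means, cut the torus into copies of $B$ and isolated leftover sites. For uniform $v$, this shows that
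$$\big|\ell^{-d}\,\mathbb EF_B(h+v)-g(v)/V\big|\le C/\ell.$$
For uniform $v$, the function $g(v)$ is convex and increasing in $|v|$. Hence $g(He+H'n)-g(He)\le2H'VM_L(2H')$. Inserting these bounds in Eq. (5.3),
$$\|\bar m_B\|\le C\Big[M_L(2H')+\frac1{H'\ell}\Big]. \tag{5.4}$$

### 5.2 Four dimensions

Define $S(p)=V^{-1}\mathbb E\,|\sum_xe^{ip\cdot x}\langle\psi_x\rangle|^2$. Gaussian integration by parts gives $\mathbb E[(h_y\cdot e')\langle\psi_x\rangle]=\varrho^2\chi_\perp(x-y)$. The Cauchy–Schwarz inequality then yields the Schwartz–Soffer bound $S(p)\ge\varrho^2\hat\chi_\perp(p)^2$ [21]. With Eq. (3.4),
$$S(p)\ge\frac{c\,\varrho^2M_L(H)^4}{(H+p^2)^2}. \tag{5.5}$$
The use of a $p^{-4}$ singularity to exclude order goes back to Refs. [6, 22]. Our additional step is to compare it with Eq. (5.4), which relates the magnetizations at two different fields.

We have
$$\|\bar m_B\cdot e'\|^2=\frac1V\sum_pS(p)\,\Big|\ell^{-d}\sum_{x\in B}e^{ip\cdot x}\Big|^2,$$
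and the last factor is bounded below for $|p|\le1/\ell$. For $H\le\frac14$, choose $\ell=\lfloor H^{-1/4}\rfloor$ and $2H'=H^{1/8}$. In $d=4$,
$$\int_{|p|\le1/\ell}\frac{d^4p}{(H+p^2)^2}\ge c\ln\frac1H.$$
Letting $L\to\infty$ in Eqs. (5.4) and (5.5), we obtain
$$\varrho^2M(H)^4\ln\frac1H\le C\big[M(H^{1/8})^2+H^{1/4}\big].$$

Put $y(t)=\varrho^2\,t\,M(e^{-t})^2$. For $t\ge\ln4$, the last inequality gives
$$y(t)^2\le C\,[\,y(t/8)+1\,].$$
Also $y(t)\le Ct$ for all $t$. Hence the supremum $y_*$ of $y$ over any interval $[0,t_1]$ is finite and satisfies $y_*^2\le C(y_*+1)$, with $C$ independent of $t_1$. So $y$ is bounded:
$$M(H)^2\le\frac{C}{\varrho^2\ln(1/H)},\qquad 0<H<1. \tag{5.6}$$

### 5.3 Three dimensions

For a cube $Q$ of side $\ell$, let $Q^+$ be the set of sites at sup-distance less than $\ell$ from $Q$. Define the standard Gaussian variable
$$\eta_Q=\varrho^{-1}\ell^{-3/2}\sum_{x\in Q}h_x\cdot e.$$
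Let $w$ be a function of $\eta_Q$ and of the disorder outside $Q^+$, odd in $\eta_Q$. If $v$ vanishes on $Q^+$, we claim that
$$\big|\mathbb E[w\,F(h+v)]\big|\le C\ell\,\|w\|. \tag{5.7}$$
This is a weighted form of the two-sided rotation estimate of Refs. [7–9].

To prove it, take $\theta_x=\pi(1-\mathrm{dist}(x,Q)/\ell)_+$. Add Eq. (3.3) for $\theta$ and for $-\theta$, with $b'=b=h+v$. The currents cancel, and
$$F(R_\theta h+v)+F(R_{-\theta}h+v)-2F(h+v)\ge-\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2q_{xy}.$$
The right side has norm at most $C\ell$, by Eq. (5.2). Multiply by the positive part $w_+$ and average. The maps $R_{\pm\theta}$ preserve the law of $h$ and exchange $w_+$ with $w_-$. Hence $\mathbb E[wF]\le C\ell\|w\|$, and the same holds for $-w$.

We now estimate the effect of a small field on a cube. For $0\le s\le1$, let $u_Q(s)=s\varrho\,\ell^{-3/2}e\,1_Q$. Shifting $h$ by $\pm u_Q(s)$ multiplies its law by $c_Q\pm d_Q$, where
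$$c_Q=e^{-s^2/2}\cosh(s\eta_Q),\qquad d_Q=e^{-s^2/2}\sinh(s\eta_Q).$$
One has $\mathbb Ec_Q=1$, $\|c_Q\|^2=\cosh s^2$ and $\|d_Q\|^2=\sinh s^2$.

Let $B$ be a cube whose side $\ell$ is a power of $16$, and let $v$ vanish on $B^+$. We show by induction on $\ell$ that
$$\tfrac12\big[g(v+u_B(s))+g(v-u_B(s))\big]-g(v)\le C_*\,\ell\,s^2. \tag{5.8}$$

For $\ell=1$ the left side is $\mathbb E[(c_B-1)F]$. We may subtract from $F$ its average over $\eta_B$. The Poincaré inequality and $\|c_B-1\|\le Cs^2$ then give the claim.

For larger $\ell$, divide $B$ into $16^3$ cubes of side $\ell/16$. Sort them into eight classes by the parities of their three coordinates. Each class contains $512$ cubes $Q_i$, and $Q_i^+$ meets no other cube of its class.

The field $u_B(s)$ is the average over the classes of $\sum_iu_{Q_i}(s/8)$. By convexity, it suffices to prove the bound with $u_B(s)$ replaced by this sum for one class. For signs $\sigma_i=\pm1$, put
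$$g_\sigma=g\Big(v+\sum_i\sigma_iu_{Q_i}(s/8)\Big)=\mathbb E\Big[\prod_i(c_i+\sigma_id_i)\,F(h+v)\Big],$$
where $c_i,d_i$ belong to $Q_i$ and have parameter $s/8$. Let $g_\pm$ correspond to all signs equal to $\pm1$, and let $\bar g$ be the average over all signs. Expanding the product,
$$\tfrac12(g_++g_-)-\bar g=\sum_{I\ne\emptyset,\ |I|\ \rm even}\mathbb E\Big[\prod_{i\in I}d_i\prod_{i\notin I}c_i\;F(h+v)\Big].$$
Each weight is odd in one of the $\eta_{Q_i}$ and has norm at most $Cs^2$. The number of terms is fixed. By Eq. (5.7), the sum is at most $C'\ell s^2$, with $C'$ independent of $C_*$.

To bound $\bar g-g(v)$, switch on the cubes one at a time, each with its random sign. At each step the field already present vanishes on $Q_i^+$. The induction hypothesis gives
$$\bar g-g(v)\le512\,C_*\,\frac{\ell}{16}\Big(\frac s8\Big)^2=\tfrac12C_*\ell s^2.$$
Thus Eq. (5.8) follows for $C_*\ge2C'$.

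Adding the odd part $\mathbb E[d_BF]$, which is bounded by Eq. (5.7), we find
$$g(v+u_B(s))-g(v)\le C\ell. \tag{5.9}$$

Now let $8H\le\varrho$, and let $\ell$ be the largest power of $16$ with $8H\ell^{3/2}\le\varrho$. For large $L$, tile the torus by cubes of side $\ell$, sorted into eight classes as before. The uniform field $He$ is the average of the eight fields equal to $8He$ on one class and zero elsewhere. By convexity and repeated use of Eq. (5.9),
$$\frac{g(He)-g(0)}V\le\frac C{\ell^2}\le C\Big(\frac H\varrho\Big)^{4/3}.$$
Since $HVM_L(H)\le g(2He)-g(0)$, we obtain
$$M(H)\le C\,(H/\varrho^4)^{1/3},\qquad 0<H\le1. \tag{5.10}$$
For $H>\varrho/16$, this follows simply from the boundedness of $M$.

### 5.4 Decay with the size of the region

Set $H=0$ in Eq. (5.4). In $d=3$, choose $2H'=(\varrho/\varrho_0)\ell^{-3/4}$ and use Eq. (5.10). In $d=4$, choose $2H'=\ell^{-1/2}$ and use Eq. (5.6). This bounds the magnetization of a cube.

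The whole section also applies to classical unit spins with energy $\frac12\sum|\Phi_x-\Phi_y|^2-\sum b_x\cdot\Phi_x$. In that case Eq. (5.2) is trivial and no constant depends on $\beta$. Fixing the spins outside $B$ changes $F_B$ by at most $C\ell^{d-1}$. Hence Eq. (5.3) holds for all boundary conditions at once, with the same right side. We have therefore proved the following.

**Result 3.** *Let $N\ge2$, $\beta\ge\beta_0$, $0<\varrho\le\varrho_0$, $0<H<1$ and $\ell\ge2$. The quenched magnetization, and the magnetization of a cube at zero uniform field, satisfy*
$$d=3:\qquad M(H)\le C\Big(\frac H{\varrho^4}\Big)^{1/3},\qquad \limsup_L\mathbb E|\bar m_B|^2\le\frac C{\varrho^2\sqrt\ell},$$
$$d=4:\qquad M(H)^2\le\frac C{\varrho^2\ln(1/H)},\qquad \limsup_L\mathbb E|\bar m_B|^2\le\frac C{\varrho^2\ln\ell}.$$
*For the classical random-field $O(N)$ model, these bounds hold uniformly in $\beta>0$. The bounds on the cube then hold for $\mathbb E\sup|\bar m_B|^2$, where the supremum is over all boundary conditions on $B$.*

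## 6 Conclusions

We have given a non-perturbative form to the main result of Ref. [4]. Every moment of the partition function has a critical point, located by the exact susceptibility of the pure system up to an explicit error. There are infinitely many distinct critical temperatures. In $d=3,4$, the massive mode has long-ranged correlations throughout the ordered phase of each moment.

The disorder acts in opposite directions on the moments and on the quenched system. At low temperature all the moments are ordered, while in $d=3,4$ the quenched symmetry is restored at the rates of Result 3. Order in the individual terms of the zeta-function series therefore does not imply order in the quenched system.

Several questions remain open. Our results are at fixed lattice spacing, and the law for $T_k$ depends on that regularization, because $T_k$ eventually exceeds the cutoff. Inside the window of Result 1, we have not excluded an interval with infinite susceptibility and no order. We do not claim that the exponents of Result 3 are optimal. A matching lower bound for $N=2$ would establish generic scale invariance in the quenched system itself.
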